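\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=1.1in, right=1.1in, top=1in, bottom=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\kk{\Bbbk}
\def\LL{\mathfrak{L}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\BM}{\mathrm{BM}}
\numberwithin{equation}{section}

\begin{document}

\title[Betti numbers of $\irr_{d,n}(\RR)$]{Betti numbers of the space of\\ real multivariate irreducible polynomials}
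\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Write $\irr_{d,n}(K)$ for the set of irreducible polynomials of total degree $d$ in $K[x_1,\ldots,x_n]$, taken up to scalars. When $K = \RR$ or $\CC$, this is an open subset of $\PP^{N_d-1}(K)$, where
\[
    N_d := \binom{n+d}{n}.
\]
Hyde \cite{hyde} showed that the compactly supported Euler characteristic of $\irr_{d,n}(\RR)$ vanishes unless $d$ is a power of $2$, in which case it is a digit of the balanced binary expansion of $n$. Our main result determines every Betti number in this alternating sum. The case $n=1$ is elementary, so we assume throughout that $n \geq 2$. Let
\[
    E := \{e \geq 1 : N_e \text{ is even}\}.
\]
By Lucas's theorem, $e \in E$ exactly when the binary expansions of $e$ and $n$ have a $1$ in a common position. Our Lie algebras carry a \emph{weight} and a \emph{degree}, and only the degree enters the sign rule.

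\begin{thm}
\label{thm main}
Let $\beta_{d,i} := \dim H^i_c(\irr_{d,n}(\RR),\QQ)$. Let $\LL$ be the free graded Lie algebra over $\QQ$ with two generators for each $e \in E$,
\[
    a_e \text{ of weight } e \text{ and degree } N_e, \qquad b_e \text{ of weight } e+1 \text{ and degree } N_e + 1.
\]
Then for all $d \geq 1$ and $i \geq 0$, $\beta_{d,i}$ is the dimension of the part of $\LL$ of weight $d$ and degree $i+1$. Equivalently,
\begin{equation}
\label{eqn main}
    \prod_{d \geq 1}\prod_{i \geq 0}\big(1 - u^{i+1}t^d\big)^{(-1)^{i+1}\beta_{d,i}} = 1 - (1-ut)\sum_{e \in E}u^{N_e}t^e.
\end{equation}
\end{thm}

Hyde's theorem is the specialization $u = 1$ of \eqref{eqn main} (see Section \ref{sec conclusion}).

\begin{example}
If $n = 2$, then $E = \{2,3,6,7,10,11,\ldots\}$, and Theorem \ref{thm main} gives the following Poincar\'e polynomials.
\[
\begin{array}{c|l|l|r}
d & \text{basis of $\LL$ in weight } d & \sum_i \beta_{d,i}u^i & \chi_c\\ \hline
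1 & \text{none} & 0 & 0\\
2 & a_2 & u^5 & -1\\
3 & b_2,\ a_3 & u^6 + u^9 & 0\\
4 & b_3 & u^{10} & 1\\
5 & [a_2,b_2],\ [a_2,a_3] & u^{12} + u^{15} & 0\\
6 & [b_2,b_2],\ [a_2,b_3],\ [b_2,a_3],\ a_6 & u^{13} + 2u^{16} + u^{27} & 0
\end{array}
\]
The last column records the balanced binary expansion $2 = 4 - 2$.
\end{example}

Although the Euler characteristic is always $0$ or $\pm 1$, the cohomology is large.

\begin{thm}
\label{thm growth}
Fix $n$, and let $\rho$ be the unique solution in $(0,1)$ of $(1+\rho)\sum_{e \in E}\rho^e = 1$. Then
\[
    \sum_{i} \beta_{d,i} \sim \frac{\rho^{-d}}{d} \quad \text{as } d \to \infty.
\]
\end{thm}

For $n = 2$ the growth rate is $\rho^{-1} \approx 1.6956$. Hyde suggested that his formula might come from a cell decomposition of $\irr_{d,n}(\RR)$. Theorem \ref{thm growth} shows that any CW structure on the one-point compactification has exponentially many cells.

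The method also gives the mod $p$ Betti numbers for every odd prime $p$ (Theorem \ref{thm mod p}), with the following consequence. It does not determine the $2$-torsion.

\begin{thm}
\label{thm torsion}
Let $p$ be an odd prime. Then $H^*_c(\irr_{d,n}(\RR),\ZZ)$ has $p$-torsion if and only if $d = p^r d'$ with $r \geq 1$ and $\LL$ nonzero in weight $d'$.
\end{thm}

The manifold $\irr_{d,n}(\RR)$ need not be orientable, so its ordinary cohomology requires a second computation.

\begin{thm}
\label{thm ordinary}
Let $\LL^-$ be the free graded Lie algebra with one generator of weight $e$ and degree $N_e$ for each positive integer $e \notin E$. For $d \geq 2$, the dimension of $H^j(\irr_{d,n}(\RR),\QQ)$ is the dimension of the part of weight $d$ and degree $N_d - j$ of $\LL$ if $d \in E$, and of $\LL^-$ if $d \notin E$.
\end{thm}

The closest earlier work on individual cohomology groups is that of Chen \cite{chen}, over $\CC$. He computed $H_i(\irr_{d,n}(\CC),\ZZ)$ for $i \leq 2(N_d - N_{d-1} - n - 1)$. He also proved that $H^i_c(\irr_{d,n}(\CC),\QQ)$ is independent of $n$ when $i < \frac{2n}{d-1} - \frac{(d-2)(d-3)}{2} - 1$, and studied the stable groups for $d \leq 4$. Hyde \cite{hyde} left open whether these methods apply over $\RR$. Point counts \cite{hyde liminal} and classes in the Grothendieck ring \cite{GO} are known for all $d$ and $n$, but they record only alternating sums. We determine all of the complex Betti numbers as well, together with their exact stable range.

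\begin{thm}
\label{thm complex}
Let $\gamma_{d,i} := \dim H^i_c(\irr_{d,n}(\CC),\QQ)$. Then
\[
    \prod_{d,i}\big(1 - u^{i+1}t^d\big)^{(-1)^{i+1}\gamma_{d,i}}
    = \frac{1}{1 - u^{2n+1}t}\Big(1 + t\sum_{i=1}^{n-1}u^{2i+1} + (1-ut)\sum_{e \geq 2}t^e\sum_{i = N_{e-1}+n}^{N_e - 1}u^{2i+1}\Big).
\]
Let $\LL^\infty$ be the free graded Lie algebra on generators of weight $1$ and degrees $3,5,7,\ldots$. For $d \geq 2$, the number $\gamma_{d,i}$ equals the dimension of $\LL^\infty$ in weight $d$ and degree $i+1$ when $i < 2n + 3d - 3$, and is one less than this dimension when $i = 2n+3d-3$.
\end{thm}

Hyde extracts Euler characteristics from unique factorization by way of an Euler product. We lift that step to homology: the chains on the monoid of all forms make up a commutative algebra whose Andr\'e--Quillen homology is the Borel--Moore homology of the irreducible forms. We then identify this algebra up to weak equivalence.

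Several ingredients come from elsewhere. Randal-Williams \cite{RW} computes the homology of configuration spaces by treating their compactifications as a commutative monoid, and Das and Howe \cite{DH} lift inclusion-exclusion formulas to cohomology. Arone and Brantner \cite{AB} developed Andr\'e--Quillen homology for commutative monoid spaces, and we use their computation for square-zero algebras at odd primes. The filtration in Section \ref{sec AQ} is modeled on Quillen's filtration by powers of an ideal \cite{quillen}. The last step of Section \ref{sec complex} is Golod's method of trivial Massey operations (see \cite[\S 5.2]{avramov}).

\subsection{Organization}
Section \ref{sec AQ} expresses the homology of $\irr_{d,n}(K)$ as Andr\'e--Quillen homology. Sections \ref{sec real} and \ref{sec complex} reduce the real and complex cases to square-zero algebras. Section \ref{sec conclusion} deduces the theorems stated above.

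\section{Irreducible polynomials and Andr\'e--Quillen homology}
\label{sec AQ}

Fix a coefficient field $\kk$. An \emph{algebra} will mean a simplicial commutative $\kk$-algebra $A = \bigoplus_{d \geq 0}A_d$, graded by weight, with $A_0 = \kk$. Let $A_+$ be its part of positive weight. Let $\Ch A$ be its normalized chain complex, a commutative differential graded algebra (cdga) under the shuffle product, and let $\pi_*A$ be the homology of $\Ch A$.

We regard a bigraded vector space as a simplicial one by the Dold--Kan correspondence. If $U$ lies in positive weights, then $\kk \oplus U$ denotes the \emph{square-zero algebra}, in which $U^2 = 0$. The symbol $\Sigma$ raises degrees by one, and $\Sym^+ := \bigoplus_{m \geq 1}\Sym^m$.

\begin{defn}
\label{def AQ}
The \emph{Andr\'e--Quillen homology} $D_*(A)$ is the homotopy of the derived indecomposables of $A$. Explicitly, take indecomposables in the standard free resolution $r \mapsto (\Sym^+)^{\circ(r+1)}A_+$ of $A_+$. This gives a bisimplicial vector space $r \mapsto (\Sym^+)^{\circ r}A_+$ with diagonal $Q(A)$, and $D_*(A) := \pi_*Q(A)$.
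\end{defn}

We use the following standard facts; see \cite{dold, quillen} for (1) and (2), and \cite{quillen rht, FHT, avramov} for (3).

\begin{lemma}
\label{lem standard}\
\begin{enumerate}
\item $D_*$ is invariant under weak equivalences, and $D_*(\Sym\, U) = \pi_*U$.
\item If $\tau$ is a $0$-simplex of weight $1$ which is nonzero in $\pi_0 A$, then
\[
D_*(A) \cong \kk\tau \oplus D_*(A \otimes^{\mathbf L}_{\kk[\tau]}\kk).
\]
\item Let $\kk = \QQ$, and let $C$ be a weight graded cdga with $C_0 = \QQ$. Then $C$ has a minimal model, that is, a quasi-isomorphism $(\Sym\, G,\partial) \to C$ with $\partial G \subseteq \Sym^{\geq 2}G$. The bigraded space $D_*(C) := G$ is a quasi-isomorphism invariant, $D_*(\Ch A) \cong D_*(A)$, and
\[
    \Tor^C(\QQ,\QQ) \cong \Sym(\Sigma D_*(C)).
\]
If $y \in C$ is a cycle of weight $1$ and even degree which is not a boundary, then $D_*(C) \cong \QQ y \oplus D_*(C[\theta])$, where $\theta$ is an exterior variable with $\partial\theta = y$.
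\end{enumerate}
\end{lemma}

The splittings in (2) and (3) come from the transitivity sequence, together with the fact that $D_*$ agrees with ordinary homology in weight $1$.

Now let $K = \RR$ or $\CC$. Let $X_d \cong \PP^{N_d-1}(K)$ be the space of nonzero forms of degree $d$ in $x_0,\ldots,x_n$, up to scalars. Multiplication makes $X := \bigsqcup_{d \geq 0}X_d$ a commutative topological monoid, so its singular simplices span an algebra
\[
    A := \kk[\Sing X].
\]
Let $\tau \in A_1$ be the point $x_0$. Let $X^{(m)} \subseteq X$ consist of the forms with at least $m$ irreducible factors over $K$, counted with multiplicity. For $m \geq 1$, the space $X^{(m)}_d$ is the union of the images of the products $X_{d_1}\times\cdots\times X_{d_m}$ with $d_i \geq 1$ and $\sum d_i = d$. It is therefore compact and semialgebraic, and the pairs $(X_d^{(m)},X_d^{(m+1)})$ can be triangulated.

Setting $x_0 = 1$ identifies $X_d \setminus X_d^{(2)}$ with $\irr_{d,n}(K)$ for $d \geq 2$, and $X_1 \setminus \{x_0\}$ with $\irr_{1,n}(K)$. Thus
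\begin{equation}
\label{eqn BM}
    \bigoplus_{d \geq 1}H_*(X_d,X_d^{(2)};\kk) \cong \kk\tau \oplus \bigoplus_{d \geq 1}H_*^{\BM}(\irr_{d,n}(K),\kk).
\end{equation}
Here the Borel--Moore homology $H_i^{\BM}$ is finite dimensional and dual to $H^i_c$.

When $K = \RR$ and $\operatorname{char}\kk \neq 2$, there is a twisted version. Let $Y_d \cong S^{N_d-1}$ be the space of nonzero forms of degree $d$ up to \emph{positive} scalars, and let $L$ be the sign local system of the double cover $Y_d \to X_d$. Put $Y := \bigsqcup_{d \geq 0} Y_d$ and
\[
    A^- := \kk[\Sing Y]/([1] + [-1]),
\]
where $Y_0 = \{\pm 1\}$. Then $A^-$ is an algebra with $\pi_*A^-_d = H_*(X_d;L)$.

\begin{thm}
\label{thm AQ}
For all $d \geq 1$,
\[
    D_*(A)_d \cong H_*(X_d,X_d^{(2)};\kk) \qquad\text{and}\qquad D_*(A^-)_d \cong H_*(X_d,X_d^{(2)};L).
\]
\end{thm}

\begin{proof}
Filter $A$ by $F^mA := \kk[\Sing X^{(m)}]$. This filtration is multiplicative, $F^1A = A_+$, and $F^mA_d = 0$ for $m > d$. We first show that multiplication gives a weak equivalence
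\begin{equation}
\label{eqn gr}
    \Sym^m(\gr^1A) \longrightarrow \gr^mA
\end{equation}
for each $m \geq 1$. All spaces below are considered one weight at a time, and a quotient by the empty set adds a base point.

Let $Z := \Sing X^{(1)}/\Sing X^{(2)}$. Then \eqref{eqn gr} is obtained by taking reduced $\kk$-chains on the map of pointed simplicial sets
\[
    Z^{\wedge m}/S_m \longrightarrow \Sing X^{(m)}/\Sing X^{(m+1)}.
\]
By triangulability, the realization of $\Sing X^{(m)}/\Sing X^{(m+1)}$ maps to $X^{(m)}/X^{(m+1)}$ by a based homotopy equivalence. Symmetric smash powers commute with realization and preserve based homotopy equivalences. So it suffices to consider the multiplication map
\[
    \big(X^{(1)}/X^{(2)}\big)^{\wedge m}/S_m \longrightarrow X^{(m)}/X^{(m+1)}.
\]
Unique factorization says that this map is bijective. In each weight it is a continuous map of compact Hausdorff spaces, hence a homeomorphism. This proves \eqref{eqn gr}.

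The filtration of $A_+$ induces a filtration of each $(\Sym^+)^{\circ r}A_+$, which the face and degeneracy maps respect. It therefore induces a filtration of $Q(A)$, finite in each weight. Filtrations of vector spaces split, so $\gr$ commutes with $\Sym^+$ and $\gr\, Q(A) = Q(\gr A)$. By \eqref{eqn gr} and Lemma \ref{lem standard}(1),
\[
    \gr\, Q(A) \simeq Q(\Sym(\gr^1A)) \simeq \gr^1A,
\]
compatibly with the grading by $m$. Hence $\gr^mQ(A)$ is acyclic for $m \geq 2$, and $D_*(A) \cong \pi_*\gr^1A$. This is the first assertion.

For $A^-$, filter by the preimages $Y^{(m)}$ of the $X^{(m)}$. Only the proof of \eqref{eqn gr} changes. Let $\Gamma \subset \{\pm1\}\wr S_m$ be the subgroup of signed permutations with an even number of sign changes. Unique factorization gives a homeomorphism
\[
    \big(Y^{(1)}/Y^{(2)}\big)^{\wedge m}/\Gamma \longrightarrow Y^{(m)}/Y^{(m+1)},
\]
equivariant for the remaining action of $\{\pm1\}$. The comparison map from $|\Sing Y^{(1)}/\Sing Y^{(2)}|$ to $Y^{(1)}/Y^{(2)}$ is an equivariant homotopy equivalence, since both are $\{\pm 1\}$-CW complexes on which the action is free away from the base point. As before, we obtain a weak equivalence
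\[
    \big(\gr^1\kk[\Sing Y]^{\otimes m}\big)_\Gamma \longrightarrow \gr^m\kk[\Sing Y].
\]
Since $2$ is invertible, we may pass to the summands on which $-1$ acts by $-1$. These are $\Sym^m(\gr^1A^-)$ and $\gr^mA^-$.
\end{proof}

\section{The algebra of real forms}
\label{sec real}

In this section $K = \RR$ and $\operatorname{char}\kk \neq 2$. We show that $A^-$ is weakly equivalent to a square-zero algebra, and that the same is true of $A$ once $\tau$ is killed. The reason is that the only homology classes of positive degree are fundamental classes, and these can be detected at a single irreducible form.

Let $V$ have one basis vector of weight $e$ and degree $N_e - 1$ for each $e \in E$. Define $V^-$ in the same way using the positive integers $e \notin E$. Let $W := V \oplus V'$, where $V'$ is a copy of $V$ with both weight and degree raised by one.

\begin{thm}
\label{thm real}
There are weak equivalences of algebras $A \otimes^{\mathbf L}_{\kk[\tau]}\kk \simeq \kk \oplus W$ and $A^- \simeq \kk \oplus V^-$. Consequently,
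\[
    H_*^{\BM}(\irr_{d,n}(\RR),\kk) \cong D_*(\kk \oplus W)_d \quad (d \geq 1), \qquad
    H_*^{\BM}(\irr_{d,n}(\RR),L) \cong D_*(\kk \oplus V^-)_d \quad (d \geq 2).
\]
\end{thm}

\begin{proof}
Let $d \geq 1$. The antipodal map of the sphere $Y_d$ acts trivially on $H_0$ and by $(-1)^{N_d}$ on $H_{N_d-1}$. So $\pi_*A_d$ is spanned by $\tau^d$ together with, when $d \in E$, the fundamental class of $X_d$. Likewise $\pi_*A_d^-$ is zero when $d \in E$, and is spanned by the twisted fundamental class when $d \notin E$.

The polynomial $x_1^d + x_2$ is irreducible, so there is a point $f \in X_d \setminus X_d^{(2)}$. A fundamental class, twisted or not, generates the local homology of $X_d$ at $f$. It therefore has nonzero image in the homology of the pair $(X_d,X_d^{(2)})$. Over a field, every linear map out of the homology of a chain complex is induced by a chain map. Hence there are weight preserving maps of simplicial vector spaces
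\[
    \lambda : A_+ \to A_+/F^2A \to V, \qquad \lambda^- : A^-_+ \to A^-_+/F^2A^- \to V^-
\]
which send the fundamental classes to the basis vectors. They vanish on products of elements of positive weight, because such products lie in $F^2$. Thus $\lambda^-$ extends to a map of algebras $A^- \to \kk \oplus V^-$, and this map is a weak equivalence.

Give $\kk[\tau]\oplus V$ the multiplication in which $\tau V = V^2 = 0$. Define $\varphi : A \to \kk[\tau] \oplus V$ by $\varphi(1) = 1$ and
\[
    \varphi(\sigma) := \tau^d + \lambda(\sigma) \quad \text{for } \sigma \in \Sing X_d,\ d \geq 1.
\]
If $\sigma$ and $\sigma'$ have positive weights $d$ and $d'$, then $\varphi(\sigma\sigma')$ and $\varphi(\sigma)\varphi(\sigma')$ both equal $\tau^{d+d'}$. Also $\lambda(\tau) = 0$, since $V$ has no nonzero $0$-simplices. So $\varphi$ is a map of $\kk[\tau]$-algebras, and by the first paragraph it is a weak equivalence.

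Choose a free simplicial resolution $R \to \kk$ of $\kk$ as a weight graded $\kk[\tau]$-algebra, with $R_0 = \kk$. Then
\[
    A \otimes^{\mathbf L}_{\kk[\tau]}\kk \simeq (\kk[\tau]\oplus V)\otimes_{\kk[\tau]}R = R \oplus (V \otimes_\kk R/\tau R),
\]
and the second summand is an ideal of square zero. Since $\kk \to R$ is a weak equivalence, so is the inclusion of the square-zero subalgebra $\kk \oplus (V \otimes R/\tau R)$. Finally, $\pi_*(R/\tau R) = \Tor^{\kk[\tau]}(\kk,\kk)$ is spanned by $1$ and by one class of weight $1$ and degree $1$. Hence $V \otimes R/\tau R \simeq W$.

The formulas for Borel--Moore homology now follow from Theorem \ref{thm AQ}, equation \eqref{eqn BM}, and Lemma \ref{lem standard}(2).
\end{proof}

\section{The algebra of complex forms}
\label{sec complex}

In this section $K = \CC$ and $\kk = \QQ$. Let $U$ be the bigraded vector space with the following basis:
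\begin{itemize}
\item for each $1 \leq i < n$, a vector of weight $1$ and degree $2i$;
\item for each $e \geq 2$ and $N_{e-1} + n \leq i < N_e$, a vector of weight $e$ and degree $2i$, and a vector of weight $e+1$ and degree $2i+1$.
\end{itemize}

\begin{thm}
\label{thm complex AQ}
With $y$ of weight $1$ and degree $2n$, there is an isomorphism of bigraded vector spaces
\[
    \bigoplus_{d \geq 1}H_*^{\BM}(\irr_{d,n}(\CC),\QQ) \cong \QQ y \oplus D_*(\QQ \oplus U).
\]
\end{thm}

The proof needs two lemmas, both of which rest on the convexity of $N_d$. The differences $N_d - N_{d-1} = \binom{n+d-1}{n-1}$ are nondecreasing, and $N_1 = n+1$. Hence for $a,b \geq 1$,
\begin{equation}
\label{eqn convex}
    N_a + N_b \leq N_{a+b-1} + n + 1 \leq N_{a+b} + 1.
\end{equation}
In particular $N_d - 1$ is superadditive in $d$. So if $z$ has weight $0$ and degree $2$, then
\[
    B := \operatorname{span}\{\tau^dz^i : d \geq 0,\ 0 \leq i < N_d\}
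\]
is a subring of $\QQ[\tau,z]$. We give it the zero differential.

\begin{lemma}
\label{lem formal}
The cdga $\Ch A$ is quasi-isomorphic to $B$.
\end{lemma}

\begin{proof}
The colimit of the $\Sing X_d$ under multiplication by $x_0$ is a simplicial commutative monoid with the homotopy type of $\PP^\infty(\CC)$. Let $C$ be its cdga of normalized chains, placed in weight $0$. Multiplication of forms is bilinear, so it pulls the hyperplane class back to the sum of the two hyperplane classes. Thus $[\PP^i][\PP^j] = \binom{i+j}{i}[\PP^{i+j}]$, and $H_*(C) = \QQ[z]$. Choosing a cycle that represents $z$ gives a quasi-isomorphism $\QQ[\tau,z] \to C[\tau]$. There is also a map of cdgas $\Ch A \to C[\tau]$ which sends $\sigma \in \Sing X_d$ to $\sigma\tau^d$. On homology it is injective with image $B$.

Let $\Lambda = (\Sym\, G,\partial) \to \Ch A$ be a minimal model. Since $\Lambda$ is cofibrant, the composite $\Lambda \to C[\tau]$ lifts up to homotopy to a map of weight graded cdgas $\psi : \Lambda \to \QQ[\tau,z]$. On homology $\psi$ is again injective with image $B$. By Theorem \ref{thm AQ}, $G_d$ lies in degrees at most $2(N_d-1)$. By superadditivity, so does $\Lambda_d$. Therefore $\psi$ takes values in $B$, and $\psi : \Lambda \to B$ is a quasi-isomorphism.
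\end{proof}

Let $\bar B := B/\tau B$, and let $\omega(i) := \min\{d \geq 0 : i < N_d\}$. The function $\omega$ is nondecreasing and subadditive. The ring $\bar B$ has the basis $y_i := \tau^{\omega(i)}z^i$ for $i \geq 0$, and for $i,j \geq 1$,
\begin{equation}
\label{eqn mult}
    y_iy_j = \begin{cases} y_{i+j} & \text{if } i + j \geq N_{\omega(i)+\omega(j)-1},\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
The first case occurs exactly when $\omega(i+j) = \omega(i) + \omega(j)$. Put $y := y_n$, which has weight $1$. For $i,j \geq 1$, define $y_i * y_j := y_{i+j-n}$ if $y_iy_j \neq 0$, and $y_i * y_j := 0$ otherwise.

\begin{lemma}
\label{lem star}
For all $i,j,l \geq 1$:
\begin{enumerate}
\item $y\,(y_i * y_j) = y_iy_j$;
\item if $yy_j = 0$, then $y_iy_j = 0$;
\item $y_i\,(y_j * y_l) = (y_i * y_j)\,y_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a,b,c$ for $\omega(i),\omega(j),\omega(l)$.

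(1) We may assume $y_iy_j \neq 0$, so that $i + j \geq N_{a+b-1} > n$. By \eqref{eqn convex},
\[
i + j - n \leq N_a + N_b - 2 - n < N_{a+b-1},
\]
so $\omega(i+j-n) \leq a+b-1$. Subadditivity forces equality, and hence $yy_{i+j-n} = y_{i+j}$.

(2) If $y_iy_j \neq 0$, then $j + n \geq N_{a+b-1} - (N_a - 1) + n \geq N_b$ by \eqref{eqn convex}. So $yy_j \neq 0$.

(3) We claim that $y_i(y_j * y_l)$ equals $y_{i+j+l-n}$ if $i+j+l-n \geq N_{a+b+c-2}$, and is zero otherwise. This suffices, since the description is symmetric in $i,j,l$. If $y_jy_l \neq 0$, then $\omega(j+l-n) = b+c-1$ by the proof of (1), and the claim is \eqref{eqn mult}. If $y_jy_l = 0$, then $j + l < N_{b+c-1}$, and \eqref{eqn convex} gives
\[
    i+j+l-n \leq N_a + N_{b+c-1} - 2 - n < N_{a+b+c-2}.
\]
So the claim holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm complex AQ}]
Let $M := \bar B[\theta]$ with $\partial\theta = y$. Since $B$ is a domain, its Koszul complex on $\tau$ is quasi-isomorphic to $\bar B$. Lemma \ref{lem formal} and two applications of Lemma \ref{lem standard}(3) give
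\[
    D_*(A) \cong D_*(B) \cong \QQ\tau \oplus \QQ y \oplus D_*(M).
\]
By Theorem \ref{thm AQ} and \eqref{eqn BM}, it remains to show that $D_*(M) \cong D_*(\QQ \oplus U)$.

The homology of $M$ consists of the cokernel of multiplication by $y$ on $\bar B$, and $\theta$ times its kernel. In positive weight, the cokernel has as a basis the $y_i$ with $1 \leq i < n$ or $\omega(i-n) = \omega(i)$. The kernel has as a basis the $y_{i-n}$ with $\omega(i-n) = \omega(i)$. The condition $\omega(i-n) = \omega(i) = e$ holds exactly when $e \geq 2$ and $N_{e-1}+n \leq i < N_e$. So the cycles $y_i$ and $y_{i-n}\theta$ just listed define a quasi-isomorphism of complexes $f_1 : U \to M_+$.

Define $f_2 : U \otimes U \to M_+$ by $f_2(y_i,y_j) := (y_i * y_j)\theta$ on pairs of even basis vectors, and by zero on all other pairs. Put $f_r := 0$ for $r \geq 3$. Up to the sign convention for $f_2$, these maps form an $A_\infty$-morphism from the square-zero algebra $U$ to $M_+$ provided that, for all basis vectors $p,q,r,s$,
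\[
    \partial f_2(p,q) = \pm f_1(p)f_1(q), \qquad f_1(p)f_2(q,r) = \pm f_2(p,q)f_1(r), \qquad f_2(p,q)f_2(r,s) = 0.
\]
The signs here are $+$ when all the vectors are even.

For even vectors, the first two equations are parts (1) and (3) of Lemma \ref{lem star}. If some vector is odd, then both sides of the first equation vanish, by Lemma \ref{lem star}(2) or because $\theta^2 = 0$. In that case both sides of the second equation also vanish, since each contains either a zero value of $f_2$ or the factor $\theta^2$. The third equation holds because $\theta^2 = 0$.

An $A_\infty$-quasi-isomorphism induces a quasi-isomorphism of bar complexes, so $\Tor^M(\QQ,\QQ) \cong \Tor^{\QQ \oplus U}(\QQ,\QQ)$. By Lemma \ref{lem standard}(3),
\[
\Sym(\Sigma D_*(M)) \cong \Sym(\Sigma D_*(\QQ \oplus U)).
\]
These spaces are finite dimensional in each weight, so induction on the weight gives $D_*(M) \cong D_*(\QQ \oplus U)$.
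\end{proof}

\section{Conclusion}
\label{sec conclusion}

It remains to insert the Andr\'e--Quillen homology of a square-zero algebra. Over $\QQ$ this is classical.

\begin{lemma}
\label{lem Lie}
Let $T$ be a bigraded $\QQ$-vector space in positive weights, finite dimensional in each weight. Let $c_{d,j}$ and $\ell_{d,j}$ be the dimensions of $\Sigma T$ and $\Sigma D_*(\QQ \oplus T)$ in weight $d$ and degree $j$. Then the $\ell_{d,j}$ are the dimensions of the free graded Lie algebra on $\Sigma T$, and they are determined by
\[
    \prod_{d,j}(1 - u^jt^d)^{(-1)^j\ell_{d,j}} = 1 - \sum_{d,j}(-1)^jc_{d,j}u^jt^d.
\]
\end{lemma}

\begin{proof}
The bar complex of $\QQ \oplus T$ is the tensor algebra on $\Sigma T$ with zero differential. By Lemma \ref{lem standard}(3), it has the same dimensions as $\Sym(\Sigma D_*(\QQ \oplus T))$. By the Poincar\'e--Birkhoff--Witt theorem, it also has the same dimensions as $\Sym$ of the free graded Lie algebra on $\Sigma T$. Now take Hilbert series, counting degree $j$ with the sign $(-1)^j$, and invert.
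\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Apply Lemma \ref{lem Lie} to the space $W$ of Theorem \ref{thm real}. The basis of $\Sigma W$ consists of the $a_e$, which have even degree, and the $b_e$, which have odd degree.
\end{proof}

To recover Hyde's theorem, let $J$ be the set of positions of the $1$'s in the binary expansion of $n$, and put $u = 1$ in \eqref{eqn main}. Then
\[
    \prod_{d \geq 1}(1-t^d)^{-\chi_c(\irr_{d,n}(\RR))} = (1-t)\sum_{e \geq 0,\ e \notin E}t^e = (1-t)\prod_{j \notin J}(1 + t^{2^j}) = \prod_{j \in J}\frac{1 - t^{2^j}}{1 - t^{2^{j+1}}}.
\]
Comparing exponents gives the digits of the balanced expansion $n = \sum_{j \in J}(2^{j+1} - 2^j)$.

\begin{proof}[Proof of Theorem \ref{thm growth}]
Let $\Phi(u,t) := (1-ut)\sum_{e \in E}u^{N_e}t^e$. Taking logarithms in \eqref{eqn main} and applying M\"obius inversion gives the closed formula
\[
    \sum_{d,i}\beta_{d,i}(-u)^{i+1}t^d = -\sum_{m \geq 1}\frac{\mu(m)}{m}\log\big(1 - \Phi(u^m,t^m)\big).
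\]
Set $u = -1$ and $g(t) := \Phi(-1,t) = (1+t)\sum_{e \in E}t^e$. The series $g$ has bounded nonnegative coefficients and no constant term. Since $E$ is infinite, $g(t) \to \infty$ as $t \to 1^-$, so $\rho$ exists and is unique.

We have $|\Phi(\pm1,t^m)| \leq g(|t|^m)$, so the terms with $m \geq 2$ sum to a holomorphic function on $|t| < \sqrt\rho$. The series $g$ has two consecutive positive coefficients, so $\rho$ is the only zero of $1 - g$ in $|t| \leq \rho$. This zero is simple. Therefore the term $m = 1$ differs from $-\log(1 - t/\rho)$ by a function holomorphic on a disc of radius greater than $\rho$. It follows that $\sum_i\beta_{d,i} = \rho^{-d}/d + O(r^{-d})$ for some $r > \rho$.
\end{proof}

For odd primes we use the computation of Arone and Brantner \cite[Thm.~8.14]{AB}, in the form stated for the dual vector space in \cite[\S 1.2]{BM}. Let $T$ be a bigraded $\FF_p$-vector space in positive weights and degrees, finite dimensional in each weight. Use an ordered homogeneous basis of $\Sigma T$ as an alphabet. A \emph{Lyndon word} is a word that is lexicographically smaller than each of its nontrivial rotations. For such a word $w$, let $\operatorname{wt}(w)$ be the sum of the weights of its letters, and let $|w|$ be one less than the sum of their degrees. Put $\varepsilon(w) = 1$ if $|w|$ is even and $\varepsilon(w) = 0$ otherwise.

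Call a sequence $(j_1,\ldots,j_r,\delta,w)$ with $r \geq 0$ \emph{admissible} if $w$ is a Lyndon word, $\delta \in \{0,\varepsilon(w)\}$, and
\begin{enumerate}
\item each $j_s$ is congruent to $0$ or $1$ modulo $2(p-1)$;
\item $1 < j_s < pj_{s+1}$ for $1 \leq s < r$;
\item $1 < j_r \leq (p-1)(1+\delta)|w| + \varepsilon(w)$ if $r \geq 1$.
\end{enumerate}
Such a sequence has weight $p^r(1+\delta)\operatorname{wt}(w)$ and degree $(1+\delta)|w| + \delta + j_1 + \cdots + j_r + r$. The cited theorem says that the admissible sequences index a basis of $D_*(\FF_p \oplus T)$. Taking $T = W$ in Theorem \ref{thm real} gives the following.

\begin{thm}
\label{thm mod p}
For an odd prime $p$, the dimension of $H^i_c(\irr_{d,n}(\RR),\FF_p)$ is the number of admissible sequences of weight $d$ and degree $i$ in the alphabet $\{a_e,b_e : e \in E\}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm torsion}]
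The integral cohomology is finitely generated, so it has $p$-torsion exactly when the total mod $p$ Betti number exceeds the total rational one. The admissible sequences with $r = 0$ correspond to the usual basis of $\LL$, which consists of the Lyndon brackets and the self-brackets of those of odd degree. So there is $p$-torsion exactly when some admissible sequence of weight $d$ has $r \geq 1$.

If there is such a sequence, then $(\delta,w)$ gives a nonzero element of $\LL$ of weight $d/p^r$. Conversely, every word satisfies $|w| \geq 3$, because $N_e \geq 4$ for $e \in E$. So any $(\delta,w)$ extends to an admissible sequence of any length $r$ by taking $j_1 = \cdots = j_r = 2(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ordinary}]
The orientation system of $X_d = \PP^{N_d-1}(\RR)$ is trivial if $d \in E$, and is $L$ otherwise. By Poincar\'e duality, $H^j(\irr_{d,n}(\RR),\QQ)$ is $H^{\BM}_{N_d-1-j}$ with coefficients in this system. Now apply Theorem \ref{thm real} and Lemma \ref{lem Lie}.
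\end{proof}

\begin{proof}[Proof of Theorem \ref{thm complex}]
The product formula follows from Theorem \ref{thm complex AQ} and Lemma \ref{lem Lie}, with $y$ contributing the factor $(1 - u^{2n+1}t)^{-1}$. For $d \geq 2$, the same results identify $\gamma_{d,i}$ with the dimension of the free graded Lie algebra on $\Sigma U$ in weight $d$ and degree $i+1$.

Define the \emph{excess} of a homogeneous element to be its degree minus three times its weight. The generators $\xi_1,\xi_2,\ldots$ of $\LL^\infty$ have excess $0,2,4,\ldots$, and the weight $1$ part of $\Sigma U$ is spanned by $\xi_1,\ldots,\xi_{n-1}$. Since $N_{e-1} \geq 2e-1$, every other basis vector of $\Sigma U$ has excess at least
\[
    2(N_{e-1}+n) + 2 - 3(e+1) \geq 2n + e - 3 \geq 2n-1.
\]
So the two Lie algebras agree in excess less than $2n-2$. In excess $2n-2$ and weight $d$, they differ only by the brackets in $\LL^\infty$ involving one $\xi_n$ and $d-1$ copies of $\xi_1$. These span the line through $\operatorname{ad}(\xi_1)^{d-1}\xi_n \neq 0$. Excess $2n-2$ in weight $d$ corresponds to $i = 2n+3d-3$.
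\end{proof}

\begin{remark}
For $d = 2$ and $d = 3$, the stable Poincar\'e series given by Theorem \ref{thm complex} are
\[
\frac{u^5}{(1-u^2)(1-u^4)} \qquad\text{and}\qquad \frac{u^{10}}{(1-u^2)^2(1-u^6)}.
\]
The first agrees with the appendix to the arXiv version of \cite{chen}. The second is the series of the cokernel described there, although the formula printed there has only one factor of $1-u^2$. That version also reports that the stable $H^{11}_c$ is one dimensional for $d = 4$. Theorem \ref{thm complex} gives $0$, since every bracket of four copies of $\xi_1$ vanishes.
\end{remark}

The case $p = 2$ remains open. Modulo $2$, a real projective space has homology in every degree up to its dimension, and multiplication of forms is nonzero on some classes of positive degree, so the proof of Theorem \ref{thm real} does not apply. Theorem \ref{thm AQ} does hold for $A$ over $\FF_2$, and it reduces the problem to computing $D_*(\FF_2[\Sing X])$.

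\begin{thebibliography}{99}

\bibitem{AB} G. Arone and L. Brantner, \emph{The action of Young subgroups on the partition complex}, Publ. Math. IH\'ES \textbf{133} (2021), 47--156. arXiv:1801.01491.

\bibitem{avramov} L. Avramov, \emph{Infinite free resolutions}, in Six Lectures on Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{BM} L. Brantner and A. Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem{chen} W. Chen, \emph{Stability in the cohomology of the space of complex irreducible polynomials in several variables}, arXiv:1902.01882.

\bibitem{DH} R. Das and S. Howe, \emph{Cohomological and motivic inclusion-exclusion}, arXiv:2204.04165.

\bibitem{dold} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. \textbf{68} (1958), 54--80.

\bibitem{FHT} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Rational Homotopy Theory}, Grad. Texts in Math. \textbf{205}, Springer, 2001.

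\bibitem{GO} Asvin G and A. O'Desky, \emph{Polysymmetric functions and motivic measures of configuration spaces}, arXiv:2207.04529.

\bibitem{hyde liminal} T. Hyde, \emph{Liminal reciprocity and factorization statistics}, Algebr. Comb. \textbf{2} (2019), 521--539.

\bibitem{hyde} T. Hyde, \emph{Euler characteristic of the space of real multivariate irreducible polynomials}, arXiv:2011.05572.

\bibitem{quillen rht} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem{quillen} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970, 65--87.

\bibitem{RW} O. Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix with Q. P. Ho, arXiv:2306.02345.

\end{thebibliography}

\end{document}
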